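\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{constr}{Construction}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\fra}{frac}
\DeclareMathOperator{\til}{til}
\DeclareMathOperator{\dvs}{div}

\begin{document}

\title[Codegree Tur\'an densities of cliques]
{Codegree Tur\'an densities of cliques are strictly increasing}
\author{Claude}
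\date{Autonomous unpublished manuscript}

\begin{abstract}
No value of the codegree Tur\'an density~$\gamma(K_t^{(k)})$ with~$t>k\geq3$ is known, and the general estimates locate~$1-\gamma(K_t^{(k)})$ only up to a constant factor.
They leave open whether two cliques of different orders can have the same codegree Tur\'an density.
We show that this never happens: $\gamma(K_t^{(k)})<\gamma(K_{t+1}^{(k)})$ for all~$t\geq k\geq3$, with a gap that is at least inverse polynomial in~$t$ for fixed~$k$.
The same holds for the minimum~$j$-degree, for every~$1\leq j<k$, and follows from a criterion that applies to many other hypergraphs.
We also prove that the minimum degree thresholds for clique coverings and for perfect fractional clique tilings increase strictly with the order of the clique.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many problems in extremal combinatorics ask which minimum degree forces a given substructure.
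In a~$k$-uniform hypergraph (or~$k$-graph) there is one notion of minimum degree for each~$1\leq j<k$.
For a~$k$-graph~$H$ and a~$j$-set~$T\subseteq V(H)$, let~$d_H(T)$ be the proportion of edges among the~$k$-subsets of~$V(H)$ that contain~$T$.
Let~$\delta_j(H)\in[0,1]$ be the minimum of~$d_H(T)$ over all~$j$-sets~$T$.
The \emph{$j$-degree threshold} of a property~$\mathcal P$ of~$k$-graphs is
\begin{equation}\label{eq:threshold}
    \limsup_{n\to\infty}\,\max\{\delta_j(H): |V(H)|=n \text{ and } H \text{ does not have } \mathcal P\}.
\end{equation}
If~$\mathcal P$ is the property of containing a fixed~$k$-graph~$F$, this number is the \emph{$j$-degree Tur\'an density}~$\pi_j(F)$.
The case~$j=k-1$ is the \emph{codegree Tur\'an density}~$\gamma(F)$ of Mubayi and Zhao~\cite{MZ07}, and general~$j$ was studied by Lo and Markstr\"om~\cite{LM14}.
It is well known that
\[
    \gamma(F)=\pi_{k-1}(F)\leq\dots\leq\pi_1(F)=\pi(F),
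\]
where~$\pi(F)$ is the classical Tur\'an density.

The most basic choice for~$F$ is the complete~$k$-graph~$K_t^{(k)}$ on~$t$ vertices, and here no codegree Tur\'an density with~$t>k\geq3$ has been determined.
Even the conjecture~$\gamma(K_4^{(3)})=1/2$ of Czygrinow and Nagle~\cite{CN01} is unresolved.
Falgas-Ravry~\cite{FR13} and Lo and Markstr\"om~\cite{LM14} showed that~$\gamma(K_t^{(3)})\geq1-\frac1{t-2}$, and further constructions were found by Sidorenko~\cite{Sid18}.
Lo and Zhao~\cite{LZ18} proved that, for fixed~$k\geq3$,
\begin{equation}\label{eq:LZ}
    1-\gamma(K_t^{(k)})=\Theta\Big(\frac{\log t}{t^{k-1}}\Big).
\end{equation}

These results do not decide whether a larger clique always needs a larger codegree.
The estimate~\eqref{eq:LZ} distinguishes two cliques only when their orders differ by a constant factor.
For~$k=3$, the upper bounds~$0.529$, $0.74$, and~$0.838$ for~$t=4,5,6$ given by Balogh, Clemen, and Lidick\'y~\cite{BCL22} yield~$\gamma(K_4^{(3)})<\gamma(K_5^{(3)})<\gamma(K_6^{(3)})$, but the last of them already exceeds the lower bound~$4/5$ for~$t=7$.
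A simple construction separates cliques whose orders differ by at least~$k-1$ (see Proposition~\ref{prop:join}).
To our knowledge, the question for consecutive cliques was open in every uniformity~$k\geq3$.
We answer it in full.

\begin{theorem}\label{thm:codegree}
    If~$t\geq k\geq3$, then~$\gamma(K_t^{(k)})<\gamma(K_{t+1}^{(k)})$.
\end{theorem}

The closest earlier result is due to Liu, Sch\"ulke, Wang, Yang, and Zhang~\cite{LSWYZ24}, who proved the corresponding inequality for the classical density~$\pi=\pi_1$.
They add edges to an extremal hypergraph across~$k$ small vertex sets.
This raises the number of edges, but most~$(k-1)$-sets lie in no new edge, so it need not raise the minimum codegree.
Strict monotonicity can in fact fail once the edges are required to be well distributed.
Reiher, R\"odl, and Schacht~\cite{RRS18} showed that~$K_6^{(3)}$, $K_7^{(3)}$, and~$K_8^{(3)}$ all have Tur\'an density~$1/2$ in cherry-dense~$3$-graphs.

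Our proof handles all notions of minimum degree at once and gives an explicit gap.
Throughout the paper we put
\[
    c_{k,j}=\frac{1}{4(k3^k)^{j}}\,.
\]
We also recall de Caen's bound~\cite{dC83}, which states that for~$t\geq k$,
\begin{equation}\label{eq:deCaen}
    \pi(K_t^{(k)})\leq1-\binom{t-1}{k-1}^{-1}.
\end{equation}

\begin{theorem}\label{thm:gap}
    If~$t\geq k>j\geq1$, then
    \[
        \pi_j(K_{t+1}^{(k)})-\pi_j(K_t^{(k)})
        \geq c_{k,j}\big(1-\pi_j(K_t^{(k)})\big)^{j+1}
        \geq c_{k,j}\binom{t-1}{k-1}^{-(j+1)}.
    \]
\end{theorem}

For graphs, where the gap equals~$\frac1{t(t-1)}$, this has the correct order of magnitude.

The same question arises for spanning structures.
A \emph{perfect fractional~$K_t^{(k)}$-tiling} of~$H$ assigns non-negative weights to the copies of~$K_t^{(k)}$ in~$H$ so that the weights at each vertex sum to~$1$.
If all weights are~$0$ or~$1$, it is a \emph{perfect~$K_t^{(k)}$-tiling}.
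We write
\begin{itemize}
    \item $\cov_j(K_t^{(k)})$ for the~$j$-degree threshold for every vertex to lie in a copy of~$K_t^{(k)}$,
    \item $\fra_j(K_t^{(k)})$ for the~$j$-degree threshold for a perfect fractional~$K_t^{(k)}$-tiling,
    \item $\til_j(K_t^{(k)})$ for the~$j$-degree threshold for a perfect~$K_t^{(k)}$-tiling, where~$n$ in~\eqref{eq:threshold} runs over the multiples of~$t$.
\end{itemize}
These thresholds are also unknown in general; see~\cite{FZ16,Lang23,DHLP26} for results and background.

\begin{theorem}\label{thm:spanning}
    If~$t\geq k>j\geq1$, then
    \begin{enumerate}
        \item\label{it:cov} $\cov_j(K_t^{(k)})<\cov_j(K_{t+1}^{(k)})$,
        \item\label{it:frac} $\fra_j(K_t^{(k)})<\fra_j(K_{t+1}^{(k)})$, and
        \item\label{it:til} $\til_j(K_t^{(k)})\leq\til_j(K_{t+1}^{(k)})$.
    \end{enumerate}
\end{theorem}

Theorems~\ref{thm:codegree} and~\ref{thm:gap} are special cases of the following criterion.
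We call a~$k$-graph \emph{$s$-covered} if every set of~$s$ of its vertices is contained in an edge.

\begin{theorem}\label{thm:general}
    Let~$k>j\geq1$, and let~$F$ and~$F'$ be~$k$-graphs with at least one edge.
    Suppose that~$F$ is~$(j+1)$-covered and that~$F-v$ contains a copy of~$F'$ for every~$v\in V(F)$.
    Then
    \[
        \pi_j(F)-\pi_j(F')\geq c_{k,j}\big(1-\pi_j(F')\big)^{j+1}>0.
    \]
\end{theorem}

As a further example, let~$F^+$ arise from a~$k$-graph~$F$ by adding a new vertex together with all~$k$-sets that contain it.
For graphs this operation raises the chromatic number, and with it the Tur\'an density.
We obtain an analogue for arbitrary hypergraphs.
Here~$K_t^{(k)-}$ denotes~$K_t^{(k)}$ with one edge removed.

\begin{cor}\label{cor:cone}
    Let~$1\leq j\leq k-2$.
    Then~$\pi_j(F)<\pi_j(F^+)$ for every~$k$-graph~$F$ with at least one edge.
    In particular, $\pi_j(K_t^{(k)-})<\pi_j(K_{t+1}^{(k)-})$ for all~$t>k$.
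\end{cor}

For~$j=1$ the last assertion was proved in~\cite{LSWYZ24}.

Section~\ref{sec:main} describes our construction and derives Theorem~\ref{thm:general} and its consequences.
Theorem~\ref{thm:spanning} is proved in Section~\ref{sec:spanning}, and we close with some open problems in Section~\ref{sec:conclusion}.

\subsection*{Notation}
We write~$\bar d_H(T)=1-d_H(T)$.
A \emph{non-edge} of~$H$ is a~$k$-subset of~$V(H)$ that is not an edge, and a \emph{$t$-clique} is the vertex set of a copy of~$K_t^{(k)}$.
The~$k$-graph~$F-v$ is obtained from~$F$ by deleting~$v$ and all edges containing it.
For~$w\colon V\to\mathbb R$ and~$U\subseteq V$, we put~$w(U)=\sum_{u\in U}w(u)$, and~$\one_U\in\mathbb Z^V$ is the indicator vector of~$U$.

\section{Proof of the main result}\label{sec:main}

We begin with the standard construction mentioned in the introduction, because it shows where the difficulty lies.

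\begin{prop}\label{prop:join}
    If~$t\geq k\geq2$, then~$\gamma(K_t^{(k)})<\gamma(K_{t+k-1}^{(k)})$.
\end{prop}

\begin{proof}
    Let~$\tau_0=1-\gamma(K_t^{(k)})$, which is positive by~\eqref{eq:deCaen}, and let~$\tau>\tau_0$.
    For arbitrarily large~$n$ there is a~$K_t^{(k)}$-free~$k$-graph~$H$ on~$n$ vertices in which every~$(k-1)$-set lies in at most~$\tau n$ non-edges.
    Add a set~$X$ of~$\lfloor\tau n\rfloor$ new vertices, and add as edges all~$k$-sets that meet both~$X$ and~$V(H)$.
    Every~$(k-1)$-set still lies in at most~$\tau n$ non-edges.
    A clique has at most~$t-1$ vertices in~$V(H)$ and at most~$k-1$ in~$X$.
    Letting~$\tau\to\tau_0$, we get~$1-\gamma(K_{t+k-1}^{(k)})\leq\tau_0/(1+\tau_0)<\tau_0$.
\end{proof}

To make cliques grow by only one vertex, one would like to delete all edges with two vertices in~$X$.
However, for~$j\geq2$ this leaves some~$j$-sets with degree zero.
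We therefore allow cliques to have several vertices in~$X$, and instead make sure that every new edge of a clique contains all of them.

\begin{constr}\label{constr:main}
    Let~$k>j\geq1$ and let~$H$ be a~$k$-graph.
    Let~$X\subseteq V(H)$, and let~$\cS$ be a family of~$j$-subsets of~$V(H)$, each of which meets~$X$.
    A~$k$-set~$e\subseteq V(H)$ is \emph{blocked} if~$S\cup\{x\}\subseteq e$ for some~$S\in\cS$ and~$x\in X\setminus S$.
    The~$k$-graph~$H(X,\cS)$ has vertex set~$V(H)$, and a~$k$-set~$e$ is one of its edges if and only if
    \begin{itemize}
        \item $e$ is not blocked, and
        \item $e$ is an edge of~$H$ or contains a member of~$\cS$.
    \end{itemize}
\end{constr}

\begin{lemma}\label{lem:structure}
    Let~$F$ be a~$(j+1)$-covered subgraph of~$H(X,\cS)$.
    If~$V(F)\cap X=\varnothing$, then~$F\subseteq H$.
    Otherwise, $F-x\subseteq H$ for every~$x\in V(F)\cap X$.
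\end{lemma}

\begin{proof}
    An edge of~$H(X,\cS)$ that contains no member of~$\cS$ is an edge of~$H$.
    Since all members of~$\cS$ meet~$X$, the first assertion follows.
    Now let~$x\in V(F)\cap X$, and suppose that some~$S\in\cS$ is contained in~$V(F)\setminus\{x\}$.
    Then the~$(j+1)$-set~$S\cup\{x\}$ lies in an edge of~$F$.
    This edge is blocked, which is impossible.
    So~$V(F)\setminus\{x\}$ contains no member of~$\cS$, and~$F-x\subseteq H$.
\end{proof}

It remains to choose~$X$ and~$\cS$ so that the minimum~$j$-degree goes up.
We pay for the new edges by deleting a lower-order number of edges around a small vertex set, a device that appears for edge counts in the proof of~\cite[Theorem~1.4]{LSWYZ24}.
Here the exchange has to be favourable at all~$j$-sets simultaneously, and for this we use~$j+1$ different scales.
The set~$X$ is random of density~$\eps$, and a~$j$-set that meets~$X$ and has~$r$ vertices outside~$X$ is put into~$\cS$ with probability~$\eps^r$.
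Roughly speaking, a~$j$-set~$T$ with~$r$ vertices outside~$X$ then gains at least~$\eps^r\bar d_H(T)$ and loses only~$O(\eps^{r+1})$, unless it belongs to~$\cS$, in which case its degree becomes~$1-O(\eps)$.

The set~$Z$ in the next lemma is needed only in Section~\ref{sec:spanning}.

\begin{lemma}\label{lem:degree}
    Let~$k>j\geq1$, $0<\tau\leq1$, and~$0<\eps\leq\tau/(k3^k)$.
    Then the following holds for all sufficiently large~$n$.
    Let~$H$ be a~$k$-graph on a set~$V$ of~$n$ vertices with~$\delta_j(H)\geq1-\tau$, and let~$Z\subseteq V$ satisfy~$|Z|\leq\tau n/4$.
    Then there are a set~$X\subseteq V\setminus Z$ with~$|X|\leq2\eps n$ and a family~$\cS$ of~$j$-sets meeting~$X$ such that
    \[
        \delta_j\big(H(X,\cS)\big)\geq1-\tau+\frac{\tau\eps^j}{4}\,.
    \]
\end{lemma}

\begin{proof}
    We use the following mutually independent random variables.
    For~$v\in V\setminus Z$, let~$\xi_v$ be~$1$ with probability~$\eps$ and~$0$ otherwise, and for~$v\in Z$ let~$\xi_v=0$.
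    For every~$j$-set~$S\subseteq V$, let~$u_S$ be uniform on~$[0,1]$.
    Put
    \[
        X=\{v:\xi_v=1\},\qquad
        \cS=\big\{S: S\cap X\neq\varnothing\text{ and }u_S\leq\eps^{|S\setminus X|}\big\},
    \]
    and~$H'=H(X,\cS)$.
    Let~$M=2^j(k-j)\binom kj$.
    Since~$M=k2^j\binom{k-1}{j}\leq k3^{k-1}$, we have
    \begin{equation}\label{eq:M}
        M\eps\leq\frac{\tau}{3}\,.
    \end{equation}

    Fix a~$j$-set~$T$, and fix the values of~$u_T$ and of~$\xi_v$ for all~$v\in T$.
    These determine the set~$T\cap X$, the number~$r=|T\setminus X|$, and whether~$T\in\cS$.
    We write~$\PP_T$ and~$\EE_T$ for probability and expectation over the remaining variables.
    Our first goal is to show that, whichever values were fixed,
    \begin{equation}\label{eq:expectation}
        \EE_T\big(\bar d_{H'}(T)\big)\leq\tau-\frac{\tau\eps^j}{3}\,.
    \end{equation}

    We claim that every~$j$-set~$S\neq T$ and every vertex~$x\notin S$ satisfy
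    \begin{equation}\label{eq:block}
        \PP_T(S\in\cS\text{ and }x\in X)\leq2^j\eps^{r+1}.
    \end{equation}
    By independence, the left-hand side is at most
    \[
        \EE_T\big(\xi_x\,\eps^{|S\setminus X|}\big)
        =\EE_T(\xi_x)\prod_{v\in S}\EE_T\big(\eps^{1-\xi_v}\big).
    \]
    The factor belonging to~$v$ equals~$1$ if~$v\in T\cap X$, and is at most~$2\eps$ otherwise.
    So the probability in~\eqref{eq:block} is at most~$2^j\eps^{q}\,\EE_T(\xi_x)$, where
    \[
        q=j-|S\cap T\cap X|\geq j-|T\cap X|=r.
    \]
    If~$x\notin T\cap X$, then~$\EE_T(\xi_x)\leq\eps$.
    If~$x\in T\cap X$, then~$q\geq r+1$, because~$x\notin S$.
    In both cases~\eqref{eq:block} follows.

    A~$k$-set~$e$ admits exactly~$(k-j)\binom kj$ pairs~$(S,x)$ consisting of a~$j$-set~$S\subseteq e$ and a vertex~$x\in e\setminus S$.
    It is blocked if and only if~$S\in\cS$ and~$x\in X$ for one of these pairs.
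    We now distinguish two cases.

    First, suppose that~$T\in\cS$.
    Then a~$k$-set~$e\supseteq T$ is a non-edge of~$H'$ only if it is blocked.
    A pair~$(T,x)$ blocks~$e$ with probability at most~$\eps$, and by~\eqref{eq:block} any other pair does so with probability at most~$2^j\eps$.
    Hence~$\EE_T(\bar d_{H'}(T))\leq M\eps\leq\tau/3$, which implies~\eqref{eq:expectation}.

    Now suppose that~$T\notin\cS$.
    All~$j$-subsets of~$X$ belong to~$\cS$, so~$r\geq1$, and we can fix a vertex~$z\in T\setminus X$.
    Let~$e\supseteq T$ be a~$k$-set.
    No pair~$(T,x)$ blocks~$e$, so~\eqref{eq:block} and~\eqref{eq:M} give
    \begin{equation}\label{eq:loss}
        \PP_T(e\text{ is blocked})\leq M\eps^{r+1}\leq\frac{\tau\eps^r}{3}\,.
    \end{equation}
    Assume that~$e\setminus T\not\subseteq Z$.
    Pick~$y\in e\setminus(T\cup Z)$ and let~$S=(T\setminus\{z\})\cup\{y\}$.
    If~$\xi_y=1$ and~$u_S\leq\eps^{r-1}$, then~$S$ meets~$X$ and~$|S\setminus X|=r-1$, so~$S\in\cS$.
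    Thus
    \begin{equation}\label{eq:gain}
        \PP_T(e\text{ contains no member of }\cS)\leq1-\eps^r
        \qquad\text{whenever }e\setminus T\not\subseteq Z.
    \end{equation}
    Among the~$k$-sets~$e\supseteq T$, the proportion of non-edges of~$H$ is at most~$\tau$, and the proportion with~$e\setminus T\subseteq Z$ is at most~$|Z|/(n-j)\leq\tau/3$.
    Every non-edge of~$H'$ is either blocked, or is a non-edge of~$H$ containing no member of~$\cS$.
    Therefore~\eqref{eq:loss} and~\eqref{eq:gain} yield
    \[
        \EE_T\big(\bar d_{H'}(T)\big)
        \leq\frac{\tau\eps^r}{3}+(1-\eps^r)\tau+\eps^r\cdot\frac{\tau}{3}
        =\tau-\frac{\tau\eps^r}{3}\,.
    \]
    As~$r\leq j$, this completes the proof of~\eqref{eq:expectation}.

    For concentration we use McDiarmid's inequality~\cite{McD89}.
    It states that if~$f$ is a function of independent random variables, and changing the~$i$-th variable changes~$f$ by at most~$a_i$, then
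    \[
        \PP\big(f\geq\EE f+\lambda\big)\leq\exp\Big(-\frac{2\lambda^2}{\sum_ia_i^2}\Big)
        \qquad\text{for all }\lambda>0.
    \]
    Each variable that has not been fixed is indexed by a set~$R$, either a single vertex or a~$j$-set, for which~$b=|R\setminus T|$ satisfies~$1\leq b\leq j$.
    It affects only the~$k$-sets containing~$R$, so it changes~$\bar d_{H'}(T)$ by at most~$(k/(n-j))^b$.
    For each~$b$ there are~$O_k(n^b)$ such variables, so the sum of the squares of these bounds is~$O_k(1/n)$.
    Taking~$\lambda=\tau\eps^j/12$, we deduce from~\eqref{eq:expectation} that
    \[
        \PP_T\Big(\bar d_{H'}(T)>\tau-\frac{\tau\eps^j}{4}\Big)\leq\exp(-\kappa n),
    \]
    where~$\kappa>0$ depends only on~$k$, $j$, $\tau$, and~$\eps$.
    This bound does not depend on the values that were fixed, so it also holds unconditionally.
    By Markov's inequality, $|X|>2\eps n$ has probability at most~$1/2$.
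    Since~$\binom nj\exp(-\kappa n)<1/2$ for large~$n$, some outcome has all the required properties.
\end{proof}

The criterion follows by combining the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    Let~$\tau_0=1-\pi_j(F')$.
    Since~$F'$ is contained in a clique, \eqref{eq:deCaen} shows that~$\tau_0>0$.
    Given~$\eta>0$, put~$\tau=\min\{1,\tau_0+\eta\}$ and~$\eps=\tau/(k3^k)$.
    There are arbitrarily large~$F'$-free~$k$-graphs~$H$ with~$\delta_j(H)\geq1-\tau$.
    Applied to such an~$H$ with~$Z=\varnothing$, Lemma~\ref{lem:degree} gives a~$k$-graph~$H'=H(X,\cS)$ with
    \[
        \delta_j(H')\geq1-\tau+c_{k,j}\tau^{j+1}.
    \]
    If~$H'$ contained a copy of~$F$, then by Lemma~\ref{lem:structure} the~$k$-graph~$H$ would contain a copy of~$F-v$ for some vertex~$v$, and hence a copy of~$F'$.
    So~$H'$ is~$F$-free, and~$\pi_j(F)\geq1-\tau+c_{k,j}\tau^{j+1}$.
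    The theorem follows on letting~$\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:codegree} and~\ref{thm:gap}]
    Since~$j+1\leq k$, the clique~$K_{t+1}^{(k)}$ is~$(j+1)$-covered, and deleting any of its vertices leaves~$K_t^{(k)}$.
    So the first inequality of Theorem~\ref{thm:gap} follows from Theorem~\ref{thm:general}.
    The second follows from~\eqref{eq:deCaen} and~$\pi_j\leq\pi$.
    Taking~$j=k-1$ gives Theorem~\ref{thm:codegree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
    Let~$u$ be the new vertex of~$F^+$.
    Any~$j+1\leq k-1$ vertices of~$F^+$ lie in a~$k$-set containing~$u$, so~$F^+$ is~$(j+1)$-covered.
    We have~$F^+-u=F$, and for~$v\in V(F)$ we find a copy of~$F$ in~$F^+-v$ by letting~$u$ take the place of~$v$.
    Hence Theorem~\ref{thm:general} applies.
    For the last assertion, note that~$F=K_t^{(k)-}$ gives~$F^+=K_{t+1}^{(k)-}$.
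\end{proof}

\section{The thresholds for coverings and tilings}\label{sec:spanning}

In this section we prove Theorem~\ref{thm:spanning}.
We fix~$t\geq k>j\geq1$ and write~$K_t$ for~$K_t^{(k)}$.

We need two known facts.
Call a function~$w\colon V(H)\to\mathbb R$ a \emph{$t$-obstruction} for~$H$ if~$w(V(H))>0$ and~$w(K)\leq0$ for every~$t$-clique~$K$ of~$H$.
By Farkas' lemma, $H$ has no perfect fractional~$K_t$-tiling if and only if it has a~$t$-obstruction.

The second fact is used only for part~\eqref{it:til}.
Let~$\Lambda_t(H)$ be the subgroup of~$\mathbb Z^{V(H)}$ generated by the indicator vectors of the~$t$-cliques of~$H$.
Let~$\dvs_j(K_t)$ be the~$j$-degree threshold of the property~$\one_{V(H)}\in\Lambda_t(H)$, where~$n$ in~\eqref{eq:threshold} runs over the multiples of~$t$.
Lang~\cite[Theorem~1.1]{Lang23} proved that~$\til_j(K_t)$ is the maximum of~$\dvs_j(K_t)$ and the thresholds for coverings and perfect fractional tilings, taken over the multiples of~$t$.
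Since a perfect fractional tiling covers every vertex, this gives
\begin{equation}\label{eq:Lang}
    \til_j(K_t)\leq\max\{\fra_j(K_t),\dvs_j(K_t)\}.
\end{equation}

For completeness, we include a proof that the thresholds in question are smaller than~$1$.

\begin{lemma}\label{lem:belowone}
    We have~$\cov_j(K_t)\leq\fra_j(K_t)<1$.
\end{lemma}

\begin{proof}
    The first inequality is clear.
    For the second, fix~$0<\eta<\binom tk^{-1}(2t)^{1-k}$.
    Let~$H$ be a~$k$-graph on~$n$ vertices with~$\delta_j(H)\geq1-\eta$, where~$n$ is large, and suppose that~$w$ is a~$t$-obstruction for~$H$.
    By averaging, every vertex lies in at most~$\eta\binom{n-1}{k-1}$ non-edges.
    Let~$U$ consist of~$m=\lceil n/t\rceil$ vertices of largest weight, and let~$v$ and~$u$ be vertices of largest and smallest weight in~$U$, respectively.

    Put~$v_1=v$ and choose distinct vertices~$v_2,\dots,v_t\in U\setminus\{v\}$ uniformly at random.
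    For any~$k$ indices, conditioning on the vertex with the smallest index shows that the corresponding vertices form a non-edge with probability at most
    \[
        \eta\binom{n-1}{k-1}\Big/\binom{m-2}{k-1}\leq\eta(2t)^{k-1}.
    \]
    By the union bound, there is a~$t$-clique~$K$ with~$v\in K\subseteq U$.
    Since~$m-1\leq n/t$, we obtain
    \begin{align*}
        w(V(H))&\leq(m-1)w(v)+(n-m+1)w(u)\\
        &\leq\frac nt\big(w(v)+(t-1)w(u)\big)\leq\frac nt\,w(K)\leq0,
    \end{align*}
    a contradiction.
    Hence~$\fra_j(K_t)\leq1-\eta$.
\end{proof}

For both strict inequalities we use Construction~\ref{constr:main} again, keeping~$X$ away from the vertices that are hardest to cover.

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
    \emph{Part~\eqref{it:cov}.}
    Let~$\tau_0=1-\cov_j(K_t)$, which is positive by Lemma~\ref{lem:belowone}.
    Given~$\eta>0$, put~$\tau=\min\{1,\tau_0+\eta\}$ and~$\eps=\tau/(k3^k)$.
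    There are arbitrarily large~$k$-graphs~$H$ with~$\delta_j(H)\geq1-\tau$ in which some vertex~$v$ lies in no~$t$-clique.
    Let~$H'=H(X,\cS)$ be given by Lemma~\ref{lem:degree} with~$Z=\{v\}$.
    Suppose that~$v$ lies in a~$(t+1)$-clique~$K$ of~$H'$.
    Since~$v\notin X$, Lemma~\ref{lem:structure} gives a vertex~$x\in K\setminus\{v\}$ such that~$K\setminus\{x\}$ is a~$t$-clique of~$H$, a contradiction.
    Hence~$\cov_j(K_{t+1})\geq1-\tau+c_{k,j}\tau^{j+1}$.
    Letting~$\eta\to0$, we get
    \[
        \cov_j(K_{t+1})\geq\cov_j(K_t)+c_{k,j}\tau_0^{j+1}.
    \]

    \emph{Part~\eqref{it:frac}.}
    Now let~$\tau_0=1-\fra_j(K_t)>0$.
    Given~$\eta>0$, put
    \[
        \tau=\min\{1,\tau_0+\eta\}\qquad\text{and}\qquad\eps=\frac{\tau}{k3^k\,t(t+1)}\,.
    \]
    For arbitrarily large~$n$ there is a~$k$-graph~$H$ on a set~$V$ of~$n$ vertices that satisfies~$\delta_j(H)\geq1-\tau$ and has a~$t$-obstruction~$w$.
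    Let~$Z$ consist of~$\lfloor\tau n/4\rfloor$ vertices of largest weight, and let~$\theta$ be the smallest weight in~$Z$.
    Let~$H'=H(X,\cS)$ be given by Lemma~\ref{lem:degree}.
    Every vertex of~$X$ has weight at most~$\theta$.
    As~$k3^k\geq18$, we also have
    \begin{equation}\label{eq:sizes}
        t(t+1)|X|\leq\frac{\tau n}{9}\leq|Z|.
    \end{equation}

    Let~$K$ be a~$(t+1)$-clique of~$H'$.
    If~$K$ contains some~$x\in X$, then~$K\setminus\{x\}$ is a~$t$-clique of~$H$ by Lemma~\ref{lem:structure}, so
    \begin{equation}\label{eq:meetsX}
        w(K)\leq w(x)\leq\theta.
    \end{equation}
    If~$K\cap X=\varnothing$, then~$K$ is a clique of~$H$.
    In this case let~$u$ and~$v$ be distinct vertices of smallest and largest weight in~$K$, respectively.
    Then
    \[
        t\,w(u)\leq w(v)+(t-1)w(u)\leq w(K\setminus\{u\})\leq0,
    \]
    and consequently
    \begin{equation}\label{eq:avoidsX}
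        w(K)\leq w(u)\leq\min\Big\{0,-\frac{w(v)}{t-1}\Big\}.
    \end{equation}

    Suppose that~$H'$ has a perfect fractional~$K_{t+1}$-tiling~$\varphi$.
    Then
    \[
        \sum_K\varphi(K)w(K)=w(V)>0,
    \]
    so~\eqref{eq:meetsX} and~\eqref{eq:avoidsX} force~$\theta>0$.
    Let~$a$ be the sum of~$\varphi(K)$ over the cliques~$K$ that meet~$X$, and let~$b$ be the sum over those that meet~$Z$ but not~$X$.
    Then~$a\leq|X|$, while~\eqref{eq:sizes} gives~$a+b\geq|Z|/(t+1)\geq t|X|$.
    Thus~$b\geq(t-1)|X|$.
    By~\eqref{eq:avoidsX}, each clique counted in~$b$ satisfies~$w(K)\leq-\theta/(t-1)$, and each clique counted in neither~$a$ nor~$b$ satisfies~$w(K)\leq0$.
    Therefore
    \[
        w(V)\leq\theta a-\frac{\theta b}{t-1}\leq0,
    \]
    a contradiction.
    So~$H'$ has no perfect fractional~$K_{t+1}$-tiling, and~$\fra_j(K_{t+1})\geq1-\tau+\tau\eps^j/4$.
    Letting~$\eta\to0$, we get
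    \[
        \fra_j(K_{t+1})\geq\fra_j(K_t)+\frac{c_{k,j}\tau_0^{j+1}}{t^j(t+1)^j}\,.
    \]

    \emph{Part~\eqref{it:til}.}
    By~\eqref{eq:Lang} and part~\eqref{it:frac}, it suffices to prove that
    \begin{equation}\label{eq:two}
        \fra_j(K_{t+1})\leq\til_j(K_{t+1})
        \qquad\text{and}\qquad
        \dvs_j(K_t)\leq\til_j(K_{t+1}).
    \end{equation}
    For both inequalities we use that deleting a bounded number of vertices from a~$k$-graph on~$n$ vertices lowers~$\delta_j$ by at most~$O(1/n)$.

    A~$(t+1)$-obstruction remains one when a vertex of smallest weight is deleted.
    So from a large~$k$-graph with no perfect fractional~$K_{t+1}$-tiling we can delete at most~$t$ vertices to obtain another such~$k$-graph whose order is divisible by~$t+1$.
    This proves the first inequality.

    For the second, let~$H$ be a~$k$-graph on a set~$V$ of~$n$ vertices, where~$n$ is a large multiple of~$t$, and suppose that~$\one_V\notin\Lambda_t(H)$.
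    Let~$G$ be the graph on~$V$ in which~$u$ and~$v$ are adjacent if they lie in a common~$(t+1)$-clique~$K$ of~$H$.
    For such a pair,
    \[
        \one_{\{u\}}-\one_{\{v\}}=\one_{K\setminus\{v\}}-\one_{K\setminus\{u\}}\in\Lambda_t(H).
    \]
    If~$G$ were connected, then~$H$ would have a~$t$-clique~$Q$, and~$\Lambda_t(H)$ would contain every integer vector with coordinate sum zero.
    In particular it would contain~$\one_V-\frac nt\one_Q$, and hence~$\one_V$.
    So~$G$ is disconnected, and~$V$ splits into non-empty sets~$A$ and~$B$ with~$|A|\leq|B|$ such that every~$(t+1)$-clique lies in~$A$ or in~$B$.
    By deleting at most one vertex of~$A$ and at most~$t$ vertices of~$B$, we can arrange that~$t+1$ divides~$|A|+|B|$ but not~$|A|$.
    The resulting~$k$-graph has no perfect~$K_{t+1}$-tiling, which proves the second inequality in~\eqref{eq:two}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

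We have shown that, for every notion of minimum degree, the thresholds for containing a clique, for covering by cliques, and for tiling fractionally by cliques all increase strictly with the order of the clique.
For perfect tilings we obtained only the weak inequality.
By~\eqref{eq:Lang} and~\eqref{eq:two}, it is strict unless~$\til_j(K_t^{(k)})=\dvs_j(K_t^{(k)})$.
Our argument does not cover that case, since Construction~\ref{constr:main} may destroy a divisibility obstruction.

\begin{problem}
    Does~$\til_j(K_t^{(k)})<\til_j(K_{t+1}^{(k)})$ hold whenever~$t\geq k>j\geq1$?
\end{problem}

The only~$k$-covered~$k$-graphs are the complete ones, which is why Corollary~\ref{cor:cone} excludes the codegree.

\begin{problem}
    Does~$\gamma(F)<\gamma(F^+)$ hold for every~$k$-graph~$F$ with at least one edge?
    In particular, does it hold for~$F=K_t^{(k)-}$ whenever~$t>k\geq3$?
\end{problem}

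Finally, Theorem~\ref{thm:gap} and~\eqref{eq:LZ} show that, for fixed~$k\geq3$, the gap between consecutive codegree Tur\'an densities is~$\Omega\big((\log t)^k/t^{k(k-1)}\big)$.
On the other hand, \eqref{eq:LZ} implies that for a sufficiently large constant~$C$ the average gap between the orders~$t$ and~$Ct$ is~$\Theta(\log t/t^k)$.

\begin{problem}
    For fixed~$k\geq3$, is~$\gamma(K_{t+1}^{(k)})-\gamma(K_t^{(k)})=\Theta(\log t/t^k)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCL22}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y,
\emph{Hypergraph Tur\'an problems in $\ell_2$-norm},
in: Surveys in Combinatorics 2022, Cambridge Univ. Press, 2022, 21--63.
Updated version at arXiv:2108.10406.

\bibitem{dC83}
D.~de~Caen,
\emph{Extension of a theorem of Moon and Moser on complete subgraphs},
Ars Combin. \textbf{16} (1983), 5--10.

\bibitem{CN01}
A.~Czygrinow and B.~Nagle,
\emph{A note on codegree problems for hypergraphs},
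Bull. Inst. Combin. Appl. \textbf{32} (2001), 63--69.

\bibitem{DHLP26}
M.~Delcourt, C.~Henderson, T.~Lesgourgues, and L.~Postle,
\emph{Hypergraph Hajnal--Szemer\'edi},
arXiv:2611.26513, 2026.

\bibitem{FR13}
V.~Falgas-Ravry,
\emph{On the codegree density of complete 3-graphs and related problems},
Electron. J. Combin. \textbf{20} (2013), no.~4, Paper 28.

\bibitem{FZ16}
V.~Falgas-Ravry and Y.~Zhao,
\emph{Codegree thresholds for covering 3-uniform hypergraphs},
SIAM J. Discrete Math. \textbf{30} (2016), 1899--1917.

\bibitem{Lang23}
R.~Lang,
\emph{Tiling dense hypergraphs},
arXiv:2308.12281.

\bibitem{LSWYZ24}
H.~Liu, B.~Sch\"ulke, S.~Wang, H.~Yang, and Y.~Zhang,
\emph{Separating hypergraph Tur\'an densities},
arXiv:2410.08921, 2024.

\bibitem{LM14}
A.~Lo and K.~Markstr\"om,
\emph{$\ell$-degree Tur\'an density},
SIAM J. Discrete Math. \textbf{28} (2014), 1214--1225.

\bibitem{LZ18}
A.~Lo and Y.~Zhao,
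\emph{Codegree Tur\'an density of complete $r$-uniform hypergraphs},
SIAM J. Discrete Math. \textbf{32} (2018), 1154--1158.

\bibitem{McD89}
C.~McDiarmid,
\emph{On the method of bounded differences},
in: Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MZ07}
D.~Mubayi and Y.~Zhao,
\emph{Co-degree density of hypergraphs},
J. Combin. Theory Ser.~A \textbf{114} (2007), 1118--1132.

\bibitem{RRS18}
Chr.~Reiher, V.~R\"odl, and M.~Schacht,
\emph{Some remarks on $\pi_\Lambda$},
in: Connections in Discrete Mathematics, Cambridge Univ. Press, 2018, 214--239.

\bibitem{Sid18}
A.~Sidorenko,
\emph{Extremal problems on the hypercube and the codegree Tur\'an density of complete $r$-graphs},
SIAM J. Discrete Math. \textbf{32} (2018), 2667--2674.

\end{thebibliography}

\end{document}
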